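\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{openproblem}[theorem]{Open Problem}
\def\cX{\mathcal X}
\def\K{\mathbb K}
\def\F{\mathbb F}
\newcommand{\aut}{\mathrm{Aut}}

\title{A short proof of Montanucci's theorem on curves with many automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a group of automorphisms of a curve of genus $g\ge2$ in odd characteristic $p$. Montanucci proved that $G$ has exactly two short orbits, one tame and one non-tame, once $|G|>336g^2$, and gave conditions under which $|G|\ge900g^2$ forces the $p$-rank to vanish. Her proof, like Tafazolian's recent extension of it, depends on the classification of finite simple groups. We prove her theorem by ramification theory, with no classification of simple or $2$-transitive groups. The constant $336$ is lowered to $24$ on the way.
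\end{abstract}

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of odd characteristic $p$, and $\cX$ is a non-singular irreducible projective curve over $\K$ of genus $g\ge2$ and $p$-rank $\gamma$. The group $\aut(\cX)$ is finite, but wild ramification allows its order to exceed the Hurwitz bound $84(g-1)$. Stichtenoth \cite{Sti} bounded it by a quartic polynomial in $g$, and Henn \cite{Henn} listed the curves with more than $8g^3$ automorphisms. Each curve in that list has $\gamma=0$, so one may ask whether a quadratic threshold already forces $\gamma=0$. Giulietti and Korchm\'aros \cite{GK} showed that it does for even genus and for solvable groups. For arbitrary genus, Montanucci obtained the following.

\begin{theorem}[{\cite[Theorem 1.3]{Mon}}]\label{main}
Let $G$ be a subgroup of $\aut(\cX)$.
\begin{enumerate}
\item If $|G|>24g^2$, then the short orbits of $G$ are one non-tame orbit and at most one tame orbit.
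\item If $G$ has a single short orbit, which is non-tame, then $|G|\le336g^2$.
\item If $G$ is as in Part 2 and $|G|\ge60g^2$, then $\gamma$ is a positive multiple of $p$.
\item If $|G|\ge900g^2$, then $G$ has exactly two short orbits, a non-tame one $O_1$ and a tame one $O_2$. Let $P\in O_1$. Suppose that $\cX/G_P^{(1)}$ is rational and that, for each $R\in O_1\setminus\{P\}$, the stabilizer $G_{P,R}$ is a $p$-group or has order prime to $p$. Then $\gamma=0$.
\end{enumerate}
\end{theorem}

The proof in \cite{Mon} argues by induction on the genus. It uses the list of finite $2$-transitive groups, the Kantor--O'Nan--Seitz theorem, Mih\u ailescu's theorem and several results of \cite{GK}. Tafazolian \cite{Taf} has since removed the two extra hypotheses from Part 4, by reducing to almost simple groups and going through the classification. We do not recover that stronger statement.

Here we prove Theorem \ref{main} without any of these tools. The Hurwitz genus formula, applied to $G$ and to a point stabilizer, gives Parts 1--3. Together with the Deuring--Shafarevich formula, it also gives Part 4 when the groups $G_{P,R}$ are all of the same kind. This already replaces the whole argument of \cite{Mon}, whose Section 4.1 assumes that if one $G_{P,R}$ is a non-trivial $p$-group, then all of them are $p$-groups. The statement also allows both kinds to occur together, and for that configuration the only earlier proof we know is \cite{Taf}. We settle it by a norm computation (Lemma \ref{norm}), which shows that a two-point stabilizer contributes too much to the different.

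Several steps have precedents. Part 1 is due to Stichtenoth \cite{Sti}, and Section 3 sharpens a comparison of two genus formulas made in \cite[Section 3]{Mon}. The numerical reduction in Lemma \ref{num} is essentially that of \cite{Taf}, where the Frattini property of the second ramification group and normalizers of two-point stabilizers are also exploited. Tangent characters at two fixed points are compared, as in Lemma \ref{local}, in \cite[Lemma 5.1]{KT}. The description of a norm by an additive polynomial is classical for Galois extensions \cite[Chapter V]{Ser}. As far as we know, its use in this problem is new.

Section 2 collects the background and proves Part 1. Parts 2 and 3 are proved in Section 3, and Part 4 in Section 4.

\section{Preliminary Results}

Let $G\le\aut(\cX)$. An orbit of $G$ is \emph{short} if its point stabilizers are non-trivial, and \emph{tame} if their order is prime to $p$. We write $G_P^{(i)}$ for the lower ramification groups at $P$. The \emph{Hurwitz genus formula} is
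\begin{equation}\label{hur}
2g-2=|G|\bigl(2g(\cX/G)-2\bigr)+\sum_{P\in\cX}d_P(G),\qquad d_P(G)=\sum_{i\ge0}\bigl(|G_P^{(i)}|-1\bigr).
\end{equation}
Each short orbit contributes at least $|G|/2$ to the sum. If $G$ is a $p$-group with short orbits of sizes $\ell_1,\dots,\ell_k$, the \emph{Deuring--Shafarevich formula} \cite[Theorem 11.62]{HKT} is
\begin{equation}\label{ds}
\gamma-1=|G|\bigl(\gamma(\cX/G)-1\bigr)+\sum_{i=1}^k(|G|-\ell_i).
\end{equation}

Once a point $P$ has been chosen, we put
\[
S=G_P^{(1)},\quad S_i=G_P^{(i)},\quad s=|S|,\quad u=[G_P:S],\quad q=[S:S_2],
\]
\[
w=\sum_{i\ge1}(|S_i|-1),\qquad \delta=\sum_{i\ge2}(|S_i|-1)=w-s+1 .
\]
Thus $d_P(G)=su+w-1$, and $w$ and $\delta$ are even. A \emph{jump} is an integer $j\ge1$ with $S_j\ne S_{j+1}$. For $\alpha\in G_P$ and a local parameter $\tau$ at $P$, let $\chi_P(\alpha)$ be the value of $\alpha(\tau)/\tau$ at $P$.

\begin{result}[{\cite[Chapter IV, \S2]{Ser}}]\label{basic}
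The character $\chi_P$ has kernel $S$, and $G_P=S\rtimes U$, where $S$ is a $p$-group and $U$ is cyclic of order $u$ prime to $p$. For $i\ge1$, the group $S_i/S_{i+1}$ is elementary abelian and central in $S/S_{i+1}$. The group $S/S_2$ embeds in $(\K,+)$ in such a way that $U$ acts as multiplication by the group of all $u$-th roots of unity. In particular, $u\mid q-1$.
\end{result}

\begin{result}[{\cite[Theorems 11.60 and 11.78]{HKT}}]\label{bounds}
One has $u\le4g+2$ and $s\le4pg^2/(p-1)\le6g^2$.
\end{result}

The next three results are needed only in Section 4.3.

\begin{result}[Artin {\cite[Chapter VI, \S2]{Ser}}]\label{artin}
Put $\varphi(j)=\sum_{i=1}^j|S_i|/s$. If an irreducible complex representation of $S$ of degree $d$ is trivial on $S_{j+1}$ but not on $S_j$, then $d\,\varphi(j)$ is an integer.
\end{result}

\begin{result}[{\cite[Section 8]{LM}, \cite[Section 2]{MR}}]\label{big}
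Suppose that $4\le\delta<(p-1)s/p$. Then $S_2$ is both the commutator subgroup and the Frattini subgroup of $S$. The first two jumps are $1$ and $1+E$, where $E$ is a power of $p$ and $E^2\ge q$.
\end{result}

The sources state Result \ref{big} for a $p$-group of order greater than $2pg_0/(p-1)$ acting on a curve of genus $g_0\ge2$. The form above follows because, by \cite{Katz}, the local action of $S$ at $P$ is realized on a curve on which $S$ has rational quotient and no other short orbit. By \eqref{hur}, that curve has genus $g_0=\delta/2$.

\begin{result}[{\cite[Theorem 10.3.1]{Gor}}]\label{frob}
Let a finite group act transitively on at least two points, so that no non-trivial element fixes two of them. Then a point stabilizer contains no elementary abelian group of order $p^2$.
\end{result}

We close this section with Part 1 of Theorem \ref{main}.

\begin{theorem}\label{cases}
If $|G|>24g^2$, then $\cX/G$ is rational and one of the following holds:
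\begin{enumerate}
\item[\rm(i)] $G$ has a single short orbit, which is non-tame;
\item[\rm(ii)] $G$ has exactly two short orbits, one non-tame and one tame.
\end{enumerate}
\end{theorem}

\begin{proof}
If all orbits were tame, Hurwitz's classical argument would give $|G|\le84(g-1)<24g^2$. So choose $P$ in a non-tame orbit. After dividing \eqref{hur} by $|G|$, this orbit contributes
\[
1+\frac{w-1}{su}\ge1+\frac{s-2}{su}\ge1+\frac1{3u}.
\]
If $\cX/G$ is not rational, or there is a second non-tame orbit, or there are two further short orbits, it follows that $(2g-2)/|G|\ge1/(3u)$. Result \ref{bounds} then gives $|G|\le6(g-1)(4g+2)<24g^2$, a contradiction.
\end{proof}

\section{$G$ satisfies Case (i) of Theorem \ref{cases}}

\begin{proposition}\label{one}
If $G\le\aut(\cX)$ has a single short orbit, then $|G|<8g^2$.
\end{proposition}

\begin{proof}
We may assume that $\cX/G$ is rational, since otherwise $2g-2\ge|G|/2$. Let $P$ lie in the short orbit, let $n$ be the size of this orbit, and put $k=d_P(G)-2|G_P|$. Formula \eqref{hur}, for $G$ and for $G_P$, gives
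\[
2g-2=nk,\qquad 2g-2=k+2|G_P|\,g(\cX/G_P)+\sum_{R\ne P}d_R(G_P).
\]
Hence $k\ge1$ and $n\le2g-2$. If $n>1$, the last two terms do not both vanish. Then $2g-2>|G_P|/2$, and $|G|=n|G_P|<8(g-1)^2$.

If $n=1$, then $\cX/S\to\cX/G$ is a tame cover of the line with at most one branch point, so it has degree one. Thus $G=S$, and $|G|\le6g^2$ by Result \ref{bounds}.
\end{proof}

This proves Part 2 of Theorem \ref{main}, and also Part 3, whose hypotheses are never met. It also shows that Case (ii) holds whenever $|G|>24g^2$, which gives the first assertion of Part 4.

\section{$G$ satisfies Case (ii) of Theorem \ref{cases}}

From now on $G$ satisfies all the hypotheses of Part 4. By transitivity they hold at every point of $O_1$, and so does anything we deduce from them about $P$. Note that the fixed points of non-trivial $p$-elements all lie in $O_1$.

Let $m$ be the order of the stabilizer of a point of $O_2$, and put $\nu=m(w-1)-su$. Formula \eqref{hur} becomes $2g-2=|O_1|\nu/m$. Hence $\nu>0$, and
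\begin{equation}\label{order}
|G|=(2g-2)\,su\,\theta,\qquad\text{where }\theta=m/\nu .
\end{equation}
Choose a generator $y$ of $\K(\cX)^S$, with its pole at $P$, on which $G_P/S$ acts by multiplication by the $u$-th roots of unity. Let $R_0$ be a zero of $y$. The zeros of $y$ form a single orbit under both $S$ and $G_P$, so $u$ divides $|G_{P,R_0}|$.

There are three possibilities for the groups $G_{P,R}$ with $R\in O_1\setminus\{P\}$.
\begin{enumerate}
\item[(ii.1)] All of them have order prime to $p$.
\item[(ii.2)] All of them are $p$-groups, and some are non-trivial.
\item[(ii.3)] Non-trivial groups of both kinds occur.
\end{enumerate}
We show that $\gamma=0$ in the first case and that the other two are impossible.

\subsection{$G$ satisfies Case (ii.1)}

The only short orbit of $S$ is $\{P\}$, and $\cX/S$ is rational. By \eqref{ds}, $\gamma=0$.

\subsection{$G$ satisfies Case (ii.2)}

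The following lemma applies to this case and to the next one.

\begin{lemma}\label{num}
Suppose that $D=G_{P,R}$ is a non-trivial $p$-group. Then
\begin{equation}\label{star}
\frac{d_P(D)}{|D|}<\frac{\theta}{225}.
\end{equation}
Moreover $\theta>300$, $u\mid w$, $u=m+\nu$ and $mw=u(s+1)$.
\end{lemma}

\begin{proof}
Apply \eqref{hur} to $G_R^{(1)}$. The point $R$ contributes at least $2s-2$, and each of the $su/|D|$ points in the $G_R$-orbit of $P$ contributes $d_P(D)$. Hence $2g\ge su\,d_P(D)/|D|$. Together with \eqref{order} and $|G|\ge900g^2$, this gives \eqref{star}. Since $d_P(D)\ge2|D|-2\ge4|D|/3$, we get $\theta>300$.

Let $x$ be a local parameter of $\cX/G$ at the point below $P$. The differential $dx/x$ is $G_P$-invariant and has order $d_P(G)-su=w-1$ at $P$. Thus $\chi_P^w=1$, that is, $u\mid w$. So $m+\nu=mw-su=bu$ for a positive integer $b$. Then $\nu w=u\bigl(b(w-1)-s\bigr)$, and
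\[
\theta+1=\frac{bu}{\nu}=\frac{bw}{b(w-1)-s}.
\]
Suppose that $b\ge2$. If $w\ge4$, then $s\le w+1$ shows that the last denominator is at least $b(w-3)/2\ge bw/8$. If $w=2$, then $s=3$ and the denominator is $b-3>0$, which is again at least $bw/8$. Either way $\theta\le7$, a contradiction. So $b=1$, which gives the last two claims.
\end{proof}

By the lemma $u>m$. Since $u$ divides $|G_{P,R_0}|$, the point $R_0$ lies in $O_1$, and $G_{P,R_0}$ is not a $p$-group. This rules out Case (ii.2).

\subsection{$G$ satisfies Case (ii.3)}

Our aim is to contradict \eqref{star}. As above, $R_0\in O_1$ and $G_{P,R_0}$ is not a $p$-group. So it has order $u$, and we take it as $U$. Then $S$ acts regularly on the zeros of $y$, and these zeros are simple.

By Lemma \ref{num}, $w=(s+1)(1+1/\theta)$, that is, $\delta=2+(s+1)/\theta$. As $\delta$ is even,
\begin{equation}\label{delta}
\delta\ge4\qquad\text{and}\qquad s/\theta<\delta\le2(s+1)/\theta .
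\end{equation}
Hence Result \ref{big} applies. Since $\delta\ge E(|S_2|-1)\ge2s/(3\sqrt q)$, we also get
\begin{equation}\label{theta}
\theta\le4\sqrt q .
\end{equation}
Let $h$ be the largest power of $p$ with $h^2\le q$. The group $S$ is not cyclic, so its Frattini quotient has order $q\ge p^2$, and $h\ge p$.

\begin{lemma}\label{local}
The following hold.
\begin{enumerate}
\item $u+m(1+E)\equiv0\pmod{ph}$. In particular, $q$ divides $(u+m)^2$.
\item $U$ acts irreducibly on $S/S_2$, and $s^2$ is a power of $q$.
\item If $\alpha\in U$ commutes with a non-trivial element of $S$, then $\alpha^{s+1}=1$.
\item $S$ fixes no point other than $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $j_1<\dots<j_r$ be the jumps, and put $q_k=[S:S_{j_k}]$. The group $S/S_{j_k+1}$ has a central subgroup of index $q_k$, so its irreducible degrees are powers of $p$ not exceeding $\sqrt{q_k}$. By Result \ref{artin}, the denominator of $\varphi(j_k)$ is such a power too. Since $s>q$, and $q_k>q$ for $k\ge3$, each of the integers
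\[
w+j_r=s\,\varphi(j_r),\qquad j_k-j_{k-1}=q_k\bigl(\varphi(j_k)-\varphi(j_{k-1})\bigr)\quad(k\ge3)
\]
is divisible by a power of $p$ greater than $\sqrt q$. Thus $w\equiv-j_2=-(1+E)\pmod{ph}$, and the congruence follows from $mw=u(s+1)$. It shows that $u+m$ is divisible by $\min\{E,ph\}$, whose square is a multiple of $q$.

2. Let $\F$ be the finite field generated by the $u$-th roots of unity. Then $S/S_2$ is an $\F$-vector space. If its dimension were at least $2$, then $|\F|$ would divide $u+m<2u$, by Item 1. As $|\F|\equiv1\pmod u$, this would force $m=1$, whereas $m=\nu\theta>300$. So $|\F|=q$ and the action is irreducible.

Let $\alpha\ne1$ have order prime to $p$ and fix both $P$ and a point $Q\ne P$. Then $\alpha(y)=\chi_P(\alpha)^{-s}y\ne y$. So $Q$ is a zero of $y$, the function $y$ is a local parameter at $Q$, and
\begin{equation}\label{tangent}
\chi_Q(\alpha)=\chi_P(\alpha)^{-s}.
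\end{equation}
The same relation holds for every ordered pair of distinct fixed points of $\alpha$ in $O_1$. Applied to $(P,R_0)$ and $(R_0,P)$, it gives $u\mid s^2-1$. Hence $\F\subseteq\F_{s^2}$.

3. Let $\alpha\ne1$ commute with $\sigma\in S\setminus\{1\}$. Then $\alpha$ fixes the three distinct points $P$, $R_0$ and $R_1=\sigma(R_0)$. By \eqref{tangent}, $\chi_{R_0}(\alpha)=\chi_P(\alpha)^{-s}=\chi_{R_1}(\alpha)=\chi_{R_0}(\alpha)^{-s}$.

4. The group $\Gamma=N_G(S)/S$ acts faithfully on the $y$-line. The stabilizer $\Gamma_0$ of $y=0$ is the isomorphic image of $M=N_G(S)\cap G_{R_0}$. A non-trivial element of $M\cap G_{R_0}^{(1)}$ sends $y$ to $y/(1+\lambda y)$ with $\lambda\ne0$, so it does not lie in $G_{R_0}^{(2)}$. Hence $M\cap G_{R_0}^{(1)}$ embeds in the Frattini quotient $G_{R_0}^{(1)}/G_{R_0}^{(2)}$ as a proper $U$-invariant subgroup. By Item 2 it is trivial.

So $\Gamma_0$ has order prime to $p$ and at least $u$, while $\Gamma_\infty$ has order $u$. The points $0$ and $\infty$ lie in different $\Gamma$-orbits, because only the second is a branch point of $\cX\to\cX/S$. The Hurwitz formula for $\Gamma$ reads
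\[
\frac2{|\Gamma|}+\varepsilon=\frac1{|\Gamma_0|}+\frac1u,
\]
where $\varepsilon$ comes from the other short orbits and is either $0$ or at least $1/2$. As $u>300$, we get $\varepsilon=0$ and then $|\Gamma|=u$. Thus $N_G(S)=G_P$. If $S$ fixed $R\ne P$, then $G_R$ would normalize $S=G_R^{(1)}$. This would give $|G_{P,R}|=su$, against the hypothesis.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{norm}
Let $D=G_{P,R}$ be a non-trivial $p$-group. After interchanging $P$ and $R$ if necessary, $[S:DS_2]>u/2$.
\end{lemma}

\begin{proof}
Put $T=G_R^{(1)}$ and $T_2=G_R^{(2)}$. By Item 4 of Lemma \ref{local}, $D\ne T$, and so $DT_2\ne T$. If $DT_2$ is normal in $G_R$, then $[T:DT_2]=q>u$ by Item 2, and we interchange $P$ and $R$. Assume therefore that it is not normal.

Let $\xi$ be a generator of $\K(\cX)^T$ with a zero at $R$ and a pole at $P$. This pole has order $|D|$. The $G_R$-orbit of $P$ splits into $u$ orbits of $T$, on which $\xi$ takes distinct values. At least $u/2$ of these values have the form $a=\xi(\alpha(P))$ with $\alpha\in G_R$ not normalizing $DT_2$, and such an $a$ is neither $0$ nor $\infty$. It suffices to find a homomorphism $c\colon S/DS_2\to(\K,+)$ whose image contains every such $a$.

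\emph{The homomorphism.} Write $1/\xi=F(\tau)$, where $F\in\K[[Y]]$ and $\tau$ is a local parameter at $P$. The series $F(Y)-F(\tau)$ vanishes at $Y=\rho(\tau)$ for each $\rho\in D$, so it is divisible by $\prod_{\rho\in D}(Y-\rho(\tau))$ in $\K[[\tau,Y]]$. Substituting $Y=\sigma(\tau)$ with $\sigma\in S$ shows that $\sigma(1/\xi)-1/\xi$ has order at least $2|D|$ at $P$. Hence $\sigma(\xi)-\xi$ is regular at $P$. Its value $c(\sigma)$ there is additive in $\sigma$, and $c$ vanishes on $D$ and on the commutator subgroup $S_2$.

\emph{Its image.} Consider
\[
f(Y)=\prod_{\sigma\in S/D}\bigl(Y-\sigma(\xi)\bigr)\in\K(y)[Y].
\]
At $P$, the constant term $f(0)$ has order $-s$, and the other coefficients have order greater than $-s$. These orders are multiples of $s$, so the other coefficients are regular at $P$. Evaluating them at $P$ turns $f(Y)-f(0)$ into a polynomial $A(Y)\in\K[Y]$. We claim that
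\begin{equation}\label{additive}
A(Y)=\prod_{\sigma\in S/D}\bigl(Y-c(\sigma)\bigr).
\end{equation}
The polynomial $f(Y)-f(0)-A(Y)$ has degree less than $s/|D|$, and its coefficients have order at least $s$ at $P$. So its coefficients still vanish at $P$ after $Y$ is replaced by $\xi+Y$. Now $f(\xi+Y)$ has regular coefficients at $P$ and reduces there to the right side of \eqref{additive}. The same is therefore true of $f(0)+A(\xi+Y)$. For $i\ge1$, the coefficient of $Y^i$ in $A(\xi+Y)$ is thus an element of $\K[\xi]$ which is regular at $P$. So it is constant, and equals the coefficient of $Y^i$ in $A(Y)$. Both sides of \eqref{additive} vanish at $Y=0$, and the claim follows.

\emph{The values $a$.} Regard $1-a/\xi$ as a function on $\cX/D$. Its only pole has order $s/|D|$. Its zeros lie below the points $Q$ of the $T$-orbit of $\alpha(P)$, and have orders $[D:D_Q]$. Here $D_Q\ne D$, since otherwise $D=T_Q$ would be $T$-conjugate to $\alpha D\alpha^{-1}$, and $\alpha$ would normalize $DT_2$. So the divisor of $1-a/\xi$ on $\cX/D$ is divisible by $p$.

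The same then holds for the divisor of its norm $f(a)/f(0)$ on $\cX/S$. As $\cX/S$ is rational, this norm is a $p$-th power in $\K(y)$, and hence so is $(f(a)-f(0))/f(0)$. If $A(a)\ne0$, the latter function would have a simple zero at $y=\infty$. Thus $A(a)=0$, and $a\in c(S)$ by \eqref{additive}.
\end{proof}

Now choose distinct $P,R\in O_1$ so that $D=G_{P,R}$ is a $p$-group of the largest possible order, and label them so that $[S:DS_2]>u/2$. Let $Z=S_j$ be the last non-trivial ramification group at $P$.

\begin{lemma}\label{centre}
$D\cap Z\ne\{1\}$.
\end{lemma}

\begin{proof}
The group $L=N_G(D)/D$ acts on the fixed points of $D$. The stabilizer in $G$ of two such points is a $p$-group containing $D$, so it equals $D$. Hence no non-trivial element of $L$ fixes two of them. As $D$ is a proper subgroup of the $p$-group $G_R^{(1)}$, we have $L_R\ne\{1\}$, so $L$ moves $P$. Thus Result \ref{frob} applies to the $L$-orbit of $P$.

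Suppose that $D\cap Z=\{1\}$. As $Z$ is elementary abelian and central in $S$, it embeds in $L_P$ and has order $p$. Then $\alpha^{p-1}$ centralizes $Z$ for every $\alpha\in U$, and $u\mid(p-1)(s+1)$ by Item 3 of Lemma \ref{local}. By Item 2, $s$ is congruent to $1$ or $h$ modulo $q-1$. Since $u\mid q-1$ and $h+1$ is even, in both cases
\[
eu=(p-1)(h+1)<ph\qquad\text{for some positive integer }e.
\]
The residue $E_0$ of $E$ modulo $ph$ is $0$ or $h$. Substituting $m=u-\nu$ in Item 1 and multiplying by $1-E$ gives $\nu\equiv u(2-E_0)\pmod{ph}$. Therefore
\[
e\nu\equiv2(p-1)-2h+E_0\pmod{ph}.
\]
The left side lies between $0$ and $ph/300$, and the right side between $-2ph/3$ and $p$. So they are equal. The right side is positive only if $E_0=h=p$, and then
\[
E=p,\qquad q=p^2,\qquad e\nu=p-2,\qquad eu=p^2-1.
\]
Hence $e\mid3$. As $p^2>u>300$, we obtain $[S:DS_2]>(p^2-1)/6>p$, so $D\le S_2=S_{1+p}$. By \eqref{theta}, $d_P(D)/|D|>2p/3\ge\theta/6$, which contradicts \eqref{star}.
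\end{proof}

We can now rule out Case (ii.3). For $2\le i\le j$, the group $D\cap S_i$ is non-trivial by Lemma \ref{centre}, and
\[
\frac{|D\cap S_i|}{|D|}=\frac{|S_i|}{|DS_i|}\ge\frac{|S_i|}{|DS_2|}>\frac{u|S_i|}{2s}.
\]
Using \eqref{star} and \eqref{delta}, we get
\[
\frac{\theta}{225}>\frac{d_P(D)}{|D|}\ge\frac23\sum_{i=2}^j\frac{|D\cap S_i|}{|D|}>\frac{u\delta}{3s}>\frac{u}{3\theta}.
\]
Thus $\theta^2>75u$. By Item 1 of Lemma \ref{local}, $B=(u+m)^2/q$ is an integer. From $\nu<u/\theta$ and \eqref{theta},
\[
0<\nu^2<\frac{u^2}{\theta^2}<u,\qquad 0<B<\frac{64u^2}{\theta^2}<u .
\]
On the other hand, $B\equiv qB=(2u-\nu)^2\equiv\nu^2\pmod u$. So $B=\nu^2$, that is,
\[
\sqrt q=(u+m)/\nu=2\theta+1 .
\]
This number is rational, so $q=h^2$ and $\theta=(h-1)/2$ is an integer. It divides $s-1$, because $s$ is a power of $h$. It also divides $s+1=\theta\nu\,(w/u)$. Hence $\theta\le2$, against $\theta>300$.

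Only Case (ii.1) remains, and the proof of Theorem \ref{main} is complete.

The rationality of $\cX/S$ is essential in Lemma \ref{norm}, which leaves the following question.

\begin{openproblem}
Can Tafazolian's theorem, that $|G|\ge900g^2$ implies $\gamma=0$ with no further hypothesis, be proved without the classification of finite simple groups?
\end{openproblem}

\end{document}
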